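# Bounds and Uniqueness for Near-Extremal Branes on a Circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harmark and Obers mapped static, neutral Kaluza-Klein black holes on $\mathcal M^d\times S^1$ to near-extremal branes with a transverse circle, obtaining uniform, non-uniform and localized phases. We prove results that constrain all such phases, including any not yet found. First, the map is onto the class of static branes with a single chemical potential. Second, the relative tension of a solution without Kaluza-Klein bubbles is at most that of the uniform phase, with equality only for the uniform phase. Third, for every $d\ge4$ the uniform phase is the only $SO(d-1)$-symmetric solution above a finite energy, whatever the number and topology of the horizons. For neutral black holes, the second result answers a question of Kol, Sorkin and Piran. The third proves the large-mass uniqueness conjecture of Albertini, Platt and Wiseman in the symmetric class. For $d\geq5$ we also bound the temperature of the other symmetric phases, which gives a maximal temperature for the symmetric supergravity phases of $(2,0)$ Little String Theory.

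## 1 Introduction

Near-extremal branes with a transverse circle describe the thermal states of several non-gravitational theories, among them supersymmetric Yang-Mills (SYM) theory on a circle and $(2,0)$ Little String Theory (LST). Harmark and Obers [1] showed that every static vacuum black hole asymptotic to $\mathcal M^d\times S^1$ yields such a brane (see also [2–4]). Their map sends the diagram of rescaled mass and relative tension $(\mu,n)$ to a diagram of rescaled energy and relative tension $(\epsilon,r)$. The uniform string, the non-uniform string and the localized black hole become three phases of the brane.

These branches have since been followed to higher perturbative order [5], numerically towards their merger [6–8], and at large dimension [9]. Such computations do not say which other solutions may exist. Two features of the known solutions have, to our knowledge, remained unproved.

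The first is that all known solutions without Kaluza-Klein bubbles have $n\le1/(d-2)$. Equivalently, their Kaluza-Klein scalar charge is non-negative. Kol, Sorkin and Piran [10] asked for a proof or a refutation of this.

The second is that, among these solutions, only the uniform string is found at large mass. Albertini, Platt and Wiseman [11] conjectured, in five dimensions, that it is unique above some mass. They considered $SO(3)$-symmetric, reflection-symmetric strings in a finite cavity, and bounded an integral norm of certain Kaluza-Klein modes by the circle size. Albertini and Platt [12] then proved uniqueness in a neighborhood of the uniform string. Neither result excludes strongly non-uniform strings, localized black holes or multiple horizons.

Our main results are the following. The classes of solutions are defined in Sections 2, 3 and 5.

- The near-extremal map of [1] is onto. Every regular static near-extremal brane on a circle with a single chemical potential comes from a neutral black hole.
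- Every solution without bubbles has $n\le 1/(d-2)$ and $r\le2/(d-1)$. Equality holds only in the uniform phase. No rotational symmetry is assumed.
- For each $d\ge4$ there are finite $\mu_*(d)$ and $\epsilon_*(d)$ such that every $SO(d-1)$-symmetric solution with $\mu>\mu_*$, or with $\epsilon>\epsilon_*$, is uniform.
- For $d\ge5$, the symmetric near-extremal phases other than the uniform one also have bounded temperature.

The third result is the central one. Its proof shows that at large mass the circle is short compared with the radius of the $S^{d-2}$, all the way from infinity to the horizon. An energy estimate then forces translation invariance.

In Section 2 we review Kaluza-Klein black holes and the map, and in Section 3 we invert the map. Section 4 proves the tension bound. Section 5 derives estimates for all symmetric solutions, which we apply to high energies in Section 6 and to high temperatures in Section 7. Section 8 gives the consequences for the dual theories, and Section 9 lists open problems. Appendix A supplies two details for Section 4.

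## 2 Review of Kaluza-Klein black holes and the near-extremal map

Throughout we write $k=d-2\ge2$.

#### Neutral solutions

A Kaluza-Klein black hole is a vacuum solution
$$ds^2=-N^2dt^2+h .\tag{2.1}$$
Here $h$ is a metric on a connected $d$-manifold $\Sigma$, which is the union of a compact set and one end. The boundary of $\Sigma$ is the horizon $N=0$. It is non-empty, and $N>0$ elsewhere.

Each horizon component is regular and non-degenerate. This means that near it the metric $g_E=N^2d\tau^2+h$ is smooth when $\tau$ has period $2\pi/\kappa$, where $\kappa=|\nabla N|>0$ is its surface gravity. Different components may have different $\kappa$.

The end has coordinates $x\in\mathbb R^{k+1}$, with $|x|$ large, and $z\sim z+L$. We take the standard fall-off [10, 13]
$$N^2=1-\frac{c_t}{|x|^{k-1}}+O(|x|^{-k}),\qquad h=\Big(1+\frac{c_x}{|x|^{k-1}}\Big)dx^2+\Big(1+\frac{c_z}{|x|^{k-1}}\Big)dz^2+O(|x|^{-k}),\tag{2.2}$$
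where the first and second derivatives of the remainders are $O(|x|^{-k-1})$. With $\Omega_k$ the volume of the unit $k$-sphere,
$$\mu=\frac{\Omega_k}{L^{k-1}}(kc_t-c_z),\qquad n\mu=\frac{\Omega_k}{L^{k-1}}(c_t-kc_z).\tag{2.3}$$

We call a solution *bubble-free* if the asymptotic circle is non-zero in $H_1(\Sigma;\mathbb R)$. Equivalently, $dz$ extends to a closed one-form on $\Sigma$.

We write $\Delta=N^{-1}\mathrm{div}_h(N\nabla\,\cdot\,)$ for the Laplacian of the Ricci-flat metric $g_E$ on $\tau$-independent functions. The maximum principle is local, so horizon points count as interior points even when the surface gravities differ. The function $\nu=\log N$ obeys $\Delta\nu=0$ off the horizon. Hence $N<1$, and conservation of the flux of $\nu$ gives $c_t>0$.

#### The map

The branes live in $D=d+p+1$ dimensions. Their Lagrangian is $\mathcal R-\frac12(\partial\phi)^2-\frac1{2(p+2)!}e^{a\phi}(dA)^2$, with $a^2=4-2(p+1)(d-2)/(D-2)$. Write
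$$ds^2=H^{-\frac{d-2}{D-2}}\Big(-N^2dt^2+\sum_{i=1}^p(du^i)^2+H\,h\Big),\qquad A=\Phi\,dt\wedge du^1\wedge\dots\wedge du^p .\tag{2.4}$$
It is shown in [1] that for any Kaluza-Klein black hole this is a solution when
$$H=\frac{1-N^2}{C},\qquad\Phi=\frac1H,\qquad e^{2\phi}=H^a,\tag{2.5}$$
where the constant $C>0$ fixes the charge.

The energy and relative tension of the brane are $\epsilon=(d+n)\mu/(2(d-1))$ and $r=2(d-1)n/(d+n)$. When there is a single $\kappa$, its rescaled temperature is $\hat{\mathfrak t}=\mathfrak t\sqrt{\mathfrak{ts}}$, with $\mathfrak t=L\kappa/2\pi$ and $\mathfrak{ts}=(d-2-n)\mu/(d-1)$ [1]. By (2.3), these relations read
$$\epsilon=\frac{\Omega_k}{L^{k-1}}\Big(\frac{k+1}2c_t-c_z\Big),\qquad r\epsilon=n\mu,\qquad\hat{\mathfrak t}^2=\frac{(k-1)\Omega_k}{4\pi^2}\,\frac{\kappa^2c_t}{L^{k-3}} .\tag{2.6}$$

## 3 Inverting the near-extremal map

To exclude phases of branes, we must know that the map misses none. The argument adapts the sigma-model method of static uniqueness theorems [14] to near-extremal asymptotics.

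#### The class of branes

Any static brane with Euclidean symmetry along the $u^i$ has the form (2.4), with $H$, $N$, $\Phi$, $\phi$ and $h$ independent fields on $\Sigma$. For $p=0$ we define $H$ by $e^{2\phi}=H^a$. We require $(\Sigma,h,N)$ to have the regularity and fall-off of Section 2, but not to solve the vacuum equations. The functions $H>0$, $\Phi$ and $\phi$ must be smooth with respect to $g_E$. We impose three further conditions:

1. At infinity, $|x|^{k-1}H$ tends to a positive constant and $e^{2\phi}H^{-a}\to1$.
2. The potential $N/H-\Phi$ of a parallel probe brane tends to a constant at infinity.
3. $\Phi$ takes one value $\Phi_H$ on the whole horizon.

The third condition says that there is a single chemical potential. Regularity already requires it for a connected horizon. The solutions (2.5) satisfy all three conditions.

#### The matter fields

On functions on $\Sigma$, the $D$-dimensional wave operator is $H^{-(p+1)/(D-2)}\Delta$. Put $G=e^{a\phi}H^{2-a^2/2}N^{-2}$. The $tt$ and $uu$ Einstein equations and the two matter equations become
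$$\Delta\nu=0,\qquad\Delta(2\phi-a\log H)=0,\qquad\Delta\log H=-G|\nabla\Phi|^2,\qquad\mathrm{div}_{g_E}(G\nabla\Phi)=0 .\tag{3.1}$$
The maximum principle gives $e^{2\phi}=H^a$. With $e^\lambda=N/H$ and $\Psi=\Phi-\Phi_H$, the last two equations are then
$$\Delta\lambda=e^{-2\lambda}|\nabla\Psi|^2,\qquad\Delta\Psi=2\nabla\lambda\cdot\nabla\Psi .\tag{3.2}$$
Since $\Psi$ vanishes on the horizon and tends to $+\infty$, it is positive off the horizon. By smoothness, $\Psi/N^2$ is smooth at the horizon.

It follows from (3.2) that $\Psi e^{-\lambda}$ and $e^\lambda-\Psi^2e^{-\lambda}$ both solve
$$\Delta Z=(|\nabla\lambda|^2-e^{-2\lambda}|\nabla\Psi|^2)Z .$$
Dividing them by $N$ gives two smooth solutions of one linear equation:
$$z_1=\frac{H\Psi}{N^2},\qquad z_2=\frac1H-\frac{H\Psi^2}{N^2},\qquad N^{-3}\mathrm{div}_h(N^3\nabla z_i)=Vz_i .\tag{3.3}$$
The operator here is the Laplacian of $h+\kappa^{-2}N^2d\Omega_3^2$, which is again smooth at the horizon. Since $z_2>0$ near the horizon, the potential $V$ is smooth there. The strong maximum principle then gives $z_1>0$ on the horizon as well.

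The ratio $z_2/z_1=(e^{2\lambda}-\Psi^2)/\Psi$ is therefore smooth, and it obeys $\mathrm{div}_h(N^3z_1^2\nabla(z_2/z_1))=0$. By condition 2 it has a limit at infinity, so it equals a constant $C$. Its value at the horizon shows that $C>0$. Thus
$$e^{2\lambda}=\Psi(\Psi+C).\tag{3.4}$$
By (3.2) and (3.4), the smooth function $\log[\Psi/(N^2(\Psi+C))]$ is harmonic. It tends to zero at infinity, so $N^2=\Psi/(\Psi+C)$. Together with (3.4), this gives $1/H=\Psi+C$ and $H=(1-N^2)/C$. This is (2.5), up to a constant shift of $\Phi$.

#### The transverse metric

Let $e^{2\alpha_t}=-g_{tt}$ and $e^{2\alpha_u}=g_{uu}$ in (2.4). Reduction along $t$ and the $u^i$ gives the Einstein-frame metric $\gamma=N^{2/(d-2)}h$, which obeys
$$\begin{aligned}\mathrm{Ric}(\gamma)&=d\alpha_t^2+p\,d\alpha_u^2+\frac{(d\alpha_t+p\,d\alpha_u)^2}{d-2}+\frac12d\phi^2-\frac12e^{-2\lambda}d\Psi^2\\&=\frac{d-1}{d-2}\,d\nu^2+\frac12\big(d\lambda^2-e^{-2\lambda}d\Psi^2-d\nu^2\big).\end{aligned}$$
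The last bracket vanishes, because $d\lambda^2-e^{-2\lambda}d\Psi^2$ and $d\nu^2$ both equal $C^2d\Psi^2/(4\Psi^2(\Psi+C)^2)$. What remains, together with $\Delta\nu=0$, is the vacuum equation for (2.1). We conclude:

- *The Inversion Theorem.* Every near-extremal brane on a circle in the above class is the image under (2.5) of a Kaluza-Klein black hole.

The same steps apply to non-extremal branes, for which $H\to1$ and $\Psi\to\Psi_\infty>0$. There one finds $N^2=\Psi/(\Psi_\infty^2(\Psi+C))$ and $H=1+\sinh^2\!\alpha\,(1-N^2)$, with $\tanh\alpha=\Psi_\infty$. This is the non-extremal map of [1].

From now on we work with the neutral solution.

## 4 Upper bound on the relative tension

In this section we apply the Bochner formula to a harmonic coordinate along the circle. This device appears in mass formulas [15, 16] and in the proof that there is no gravitational instanton on $\mathbb R^3\times S^1$ [17].

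Consider a bubble-free solution, and let $\theta$ be a closed extension of $dz$. In Appendix A we construct a cohomologous form $\omega=\theta+dv$ which is harmonic for $g_E$ and has $|\omega|\to1$ at infinity. Since $g_E$ is Ricci-flat,
$$\Delta|\omega|^2=2|\nabla\omega|^2\ge0 .$$
The maximum principle gives
$$|\omega|\le1\quad\text{everywhere}.\tag{4.1}$$

If $|\omega|\equiv1$, then $\omega$ is parallel and the solution is locally a product with a line. Appendix A shows that it is the uniform string, which has $c_z=0$.

Otherwise $1-|\omega|^2$ is positive and superharmonic. Compare it on the end with the positive harmonic function $-\nu$, which tends to zero. For some $b>0$ we obtain
$$1-|\omega|^2\ge-2b\nu=bc_t|x|^{1-k}+o(|x|^{1-k}).$$
Now integrate $\omega$ around the circle at fixed large $x$:
$$L=\oint\omega\le\oint|\omega|\,dl\le L\Big(1+\frac{c_z-bc_t}{2|x|^{k-1}}+o(|x|^{1-k})\Big).$$
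Hence $c_z\ge bc_t>0$. Finally, (2.3) and (2.6) give
$$(1-kn)\mu=(k^2-1)\frac{\Omega_kc_z}{L^{k-1}},\qquad\big(2-(k+1)r\big)\epsilon=(k-1)(k+2)\frac{\Omega_kc_z}{L^{k-1}} .$$
This proves:

- *The Tension Bound.* A bubble-free solution has $c_z\ge0$, with equality only if it is uniform. In the phase diagrams, where $\mu$ and $\epsilon$ are positive, every other bubble-free solution has
$$n<\frac1{d-2},\qquad r<\frac2{d-1}.\tag{4.2}$$

## 5 General properties of symmetric solutions

We call a solution *symmetric* if
$$h=g_Q+R^2d\Omega_k^2,\tag{5.1}$$
where $N$ and $R$ are functions on a surface $(Q,g_Q)$ and $SO(k+1)$ rotates the $x$ in (2.2). The boundary of $Q$ consists of the horizon and, possibly, regular axes where $R=0$ and $|\nabla R|=1$. We assume nothing about the topology of $Q$, and no reflection symmetry. This class contains the three phases of [1] and their copies, as well as symmetric configurations of unequal black holes.

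### 5.1 Field equations

Define
$$\rho=\log R,\qquad F=NR^k,\qquad\sigma=\log F=\nu+k\rho .$$
The function $F$ vanishes exactly on $\partial Q$ and tends to infinity on the end. Let $K$ be the Gauss curvature of $Q$, and let $\mathrm{div}$ be the divergence on $Q$. The vacuum equations are
$$\mathrm{div}(F\nabla\nu)=0,\qquad\mathrm{div}(F\nabla\rho)=(k-1)\frac F{R^2},\qquad\mathrm{Hess}\,\sigma+d\nu^2+k\,d\rho^2=Kg_Q .\tag{5.2}$$
The first two give
$$\mathrm{div}\nabla F=k(k-1)\frac{F}{R^2},\qquad\Delta R=\frac{k-1+|\nabla R|^2}R .\tag{5.3}$$
So neither $F$ nor $R$ has a local maximum.

#### A gradient bound

Let $S=|\nabla R|^2$. It equals $1$ on the axes and tends to $1$ at infinity. The sphere directions contribute $kS^2/R^2$ to $|\mathrm{Hess}_{g_E}R|^2$. At a critical point of $S$, the Bochner formula and (5.3) therefore give
$$\tfrac12\Delta S\ge\frac{kS^2}{R^2}-\frac{(k-1+S)S}{R^2}=\frac{(k-1)S(S-1)}{R^2}.$$
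A maximum with $S>1$ is impossible, so
$$|\nabla R|\le1 .\tag{5.4}$$
Bounds of this type are familiar for warped-product Einstein metrics [18].

#### Equations along the level curves

Let $\Gamma_\sigma$ denote a level set of $\sigma$. Where $\nabla\sigma\ne0$, let $\partial_1$ be the unit derivative along $\nabla\sigma$, and $\partial_2$ the unit derivative along $\Gamma_\sigma$. Put
$$P=R|\nabla\sigma|,\qquad y=\partial_1R,\qquad w=\partial_2R .$$
Then $y^2+w^2\le1$, $R\,\partial_1\nu=P-ky$ and $R\,\partial_2\nu=-kw$. The trace of the last equation in (5.2) gives
$$2R^2K=k(k-1)-2kPy+k(k+1)(y^2+w^2).$$
Its components give
$$R^2\sigma_{11}=R^2K-(P-ky)^2-ky^2,\qquad R^2\sigma_{12}=kw\big(P-(k+1)y\big),\qquad R^2\sigma_{22}=R^2K-k(k+1)w^2 .$$

A prime will denote the derivative along the flow of $\nabla\sigma/|\nabla\sigma|^2=(R/P)\partial_1$, which carries level sets to level sets. We have $\partial_i|\nabla\sigma|=\sigma_{1i}$. The length element of $\Gamma_\sigma$ obeys $(\log dl)'=R^2\sigma_{22}/P^2$. Therefore
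$$R\,\partial_2P=(k+1)\,w\,(P-ky),\tag{5.5}$$
$$(P^2)'=k(k-1)+2(k+1)Py-2P^2+k(k+1)(w^2-y^2)\le2k^2,\tag{5.6}$$
$$\Big(\log\frac{dl}R\Big)'=\frac{k(k-1)+k(k+1)(y^2-w^2)}{2P^2}-\frac{(k+1)y}P\ge-\frac k{P^2}-\frac{k+1}P .\tag{5.7}$$
For the inequality in (5.6) we used $2(k+1)Py-2P^2\le(k+1)^2y^2/2\le k(k+1)y^2$.

Apart from $P$, the right-hand sides contain only $y$ and $w$, which (5.4) controls. This is why no curvature estimate will be needed.

### 5.2 Bounds on length and flux

#### Length of the level sets

Choose an embedded arc in $Q$ from the horizon to infinity, avoiding the axes. Its Poincaré dual, multiplied by $L$, is a closed form with periods in $L\mathbb Z$ and period $L$ around the asymptotic circle. So *every symmetric solution is bubble-free*.

Let $\omega$ be the harmonic form in this class, averaged over $SO(k+1)$. It is a closed form on $Q$ with $|\omega|\le1$. Since $F$ runs from $0$ to $\infty$ along the arc, a regular level set has odd intersection number with the arc. One of its components therefore has a non-zero period, and
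$$\mathrm{length}(\Gamma_\sigma)\ge L .\tag{5.8}$$

#### A weighted area bound

By (5.2) and (5.4),
$$\mathrm{div}(N\nabla R)=(k-1)N(1-|\nabla R|^2)/R\ge0 .$$
The flux of $N\nabla R$ is $L$ at infinity and zero through the horizon. Hence $\int_{R=b}N|\nabla R|\,dl\le L$ for every regular value $b>0$.

Now integrate the second equation of (5.2) over $\{R\le b\}$. The field $F\nabla\rho=NR^{k-1}\nabla R$ vanishes on $\partial Q$, so
$$(k-1)\int_{R\le b}\frac F{R^2}\,dA\le L\,b^{k-1}.\tag{5.9}$$
By monotonicity this holds for all $b>0$.

#### The flux of $\nabla F$

Until the end of Section 6 we choose the unit of length so that
$$(k-1)c_t=2 .\tag{5.10}$$
Large mass now means small $L$, and the conserved flux of $F\nabla\nu$ equals $L$. Let $Q_\sigma=\{F\le e^\sigma\}$, and define
$$J(\sigma)=L+k(k-1)\int_{Q_\sigma}\frac F{R^2}\,dA,\qquad j=\frac JL,\qquad\delta(\sigma)=\oint_{\Gamma_\sigma}\frac{dl}R,\qquad R_+(\sigma)=\max_{Q_\sigma}R .$$
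Thus $\delta$ is the length of the level set in units of the sphere radius. The maximum $R_+$ is attained on $\Gamma_\sigma$, by (5.3).

At regular values, (5.2) gives $J=\oint|\nabla F|\,dl=F\oint P\,dl/R$. The function $J$ is increasing, and the coarea formula gives $J'\ge k(k-1)F\oint dl/(RP)$ almost everywhere. By the Cauchy-Schwarz inequality,
$$JJ'\ge k(k-1)F^2\delta^2 .$$
On all regular levels below $\sigma$, (5.8) gives $\delta\ge L/R_+(\sigma)$. Integrating up to $\sigma$, we find $j^2\ge1+k(k-1)F^2/R_+^2$.

For an upper bound, apply (5.9) with $b=R_+$. Together these give, for every $\sigma$,
$$\max\Big(1,\frac F{R_+}\Big)\le j\le1+kR_+^{k-1}.\tag{5.11}$$
These bounds hold however complicated the geometry inside $Q_\sigma$ may be.

## 6 Uniqueness of the uniform phase at high energy

In this section $X\lesssim Y$ means $X\le CY$ with $C$ depending only on $k$, and $X\asymp Y$ means $X\lesssim Y\lesssim X$. The letter $C$ denotes such constants.

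### 6.1 The level curves stay short

Let $0<\eta\le1$ be a constant to be fixed below. Call $\sigma_0\in[-\infty,\infty)$ *admissible* if, for all $\sigma>\sigma_0$, the set $\Gamma_\sigma$ is a single closed curve on which $P>0$, and
$$\delta\,j^{1/(k-1)}\le\eta .\tag{6.1}$$
By (2.2), the left side tends to $k^{1/(k-1)}L$ at infinity. So large $\sigma_0$ are admissible when $k^{1/(k-1)}L<\eta$.

We fix an admissible $\sigma_0$ and improve (6.1) on $\sigma>\sigma_0$. No constant will depend on $\sigma_0$ or $\eta$.

#### Averages over the curves

By (5.4) and (5.5), the oscillations over $\Gamma_\sigma$ satisfy
$$\mathrm{osc}\,\rho\le\delta,\qquad\mathrm{osc}\,\nu\le k\delta,\qquad\mathrm{osc}\log(P+k)\le(k+1)\delta .\tag{6.2}$$
The measure $dm=FP\,dl/R$ has total mass $J$. By (5.6) and (5.7) it evolves as $(dm)'=k(k-1)P^{-2}dm$. Write $\langle\,\cdot\,\rangle$ for the average with respect to $dm$, and set $\bar\nu=\langle\nu\rangle$. The flux of $F\nabla\nu$ gives $\langle\nu'\rangle=1/j$. Hence
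$$(\log j)'=k(k-1)\langle P^{-2}\rangle,\qquad\bar\nu'=\frac1j+E,\qquad E=k(k-1)\big\langle(\nu-\bar\nu)P^{-2}\big\rangle .\tag{6.3}$$

#### Growth of the flux

From (6.1)–(6.3),
$$|E|\le k\delta\,(\log j)'\le k\,j^{-1/(k-1)}(\log j)' .$$
Since $j\ge1$, the integral of $|E|$ over $(\sigma_0,\infty)$ is at most $k(k-1)$. Define $\zeta(\sigma)=\int_\sigma^\infty d\sigma/j$. As $\bar\nu\to0$ at infinity, we get $|\nu+\zeta|\lesssim1$ on $\Gamma_\sigma$. In other words, $R_+^k\asymp Fe^\zeta$.

The lower bound $j\ge F/R_+$ in (5.11) now gives
$$\big(e^{-\zeta/k}\big)'=\frac{e^{-\zeta/k}}{kj}\lesssim F^{-(k-1)/k},\qquad\text{so}\qquad1-e^{-\zeta/k}\lesssim F^{-(k-1)/k}.$$
Thus $\zeta\le1$ on the levels above some $\sigma_1$ that depends only on $k$. On any levels between $\sigma_0$ and $\sigma_1$ we have $\sigma+\zeta\le\sigma_1+1$, because $(\sigma+\zeta)'=1-1/j\ge0$. In both cases $R_+^k\lesssim1+F$. Inserting this into both sides of (5.11), we obtain
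$$j\asymp(1+F)^{(k-1)/k}.\tag{6.4}$$

#### A lower bound on $P$

Let $P_-(\sigma)$ be the minimum of $P$ on $\Gamma_\sigma$. By (6.2), $P\lesssim P_-+\eta$ on each curve. By (5.6), $P_-(\sigma+\beta)^2\le P_-(\sigma)^2+2k^2\beta$ for $\beta\geq0$. Therefore
$$P^2\lesssim P_-(\sigma)^2+\eta^2+\beta\quad\text{on }\Gamma_{\sigma+\beta}.$$
Integrate the first equation of (6.3) over $0\le\beta\le1$, and use (6.4):
$$\log\Big(1+\frac1{P_-(\sigma)^2+\eta^2}\Big)\lesssim\log\frac{j(\sigma+1)}{j(\sigma)}\lesssim1 .$$
So $P_-^2+\eta^2\ge2c^2$ for some $c=c(k)\in(0,1]$. We now fix $\eta=c$. Then
$$P_-\ge c,\qquad P\asymp P_-\ \text{ on each }\Gamma_\sigma .\tag{6.5}$$

#### An upper bound on $\delta$

By the definitions and (6.5),
$$\delta=\frac JF\langle P^{-1}\rangle\asymp\frac{Lj}{FP_-}.\tag{6.6}$$
For $\sigma\ge0$, (6.4)–(6.6) give $\delta\,j^{1/(k-1)}\lesssim Lj^{k/(k-1)}/F\lesssim L$.

Now suppose $\sigma_0<\sigma<0$, so that $j\asymp1$. By (5.7) and (6.5), $(\log\delta)'\ge-C/P_-$. Hence
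$$\delta(\sigma)\lesssim L\exp\Big(C\int_\sigma^0\frac{d\sigma}{P_-}\Big).\tag{6.7}$$
By (6.3), $\int_\sigma^0P_-^{-2}d\sigma\lesssim\log j(0)\lesssim1$. The Cauchy-Schwarz inequality in (6.7) gives $\delta\lesssim Le^{C\sqrt{|\sigma|}}$. Then (6.6) gives
$$\frac1{P_-}\lesssim e^{-|\sigma|+C\sqrt{|\sigma|}} .$$
This is integrable over $(-\infty,0)$, so a second use of (6.7) gives $\delta\lesssim L$.

We have shown that there is a constant $C_0(k)$ with
$$\delta\,j^{1/(k-1)}\le C_0L\qquad\text{for all }\sigma>\sigma_0 .\tag{6.8}$$

#### Closing the argument

Assume $k^{1/(k-1)}L<\eta$ and $C_0L\le\eta/2$. Let $\sigma_0$ be the infimum of the admissible values, which is itself admissible. Suppose it is finite.

Since $F$ has no local maximum, every point of $\Gamma_{\sigma_0}$ is a limit of points with $\sigma>\sigma_0$. So $P\ge c$ on $\Gamma_{\sigma_0}$, and $\sigma_0$ is a regular value. The function $\sigma$ is proper on the interior of $Q$, so the nearby level sets are also single regular curves. By (6.8) and continuity, they satisfy (6.1). This contradicts the choice of $\sigma_0$.

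Hence $\sigma_0=-\infty$. For small $L$, the curves $\Gamma_\sigma$ foliate the whole interior of $Q$, with $P\ge c$ and $\delta\lesssim L$.

### 6.2 Short curves imply uniformity

The last step is a Poincaré inequality along the circle, in the spirit of the scalar toy model of [11]. Put $\xi=\nu-\bar\nu(\sigma)$ and
$$I(\sigma)=F\oint_{\Gamma_\sigma}\xi\,\partial_1\nu\,dl .$$

As $\sigma\to+\infty$, we have $|\xi|\le k\delta\to0$ while $F\oint|\nabla\nu|\,dl$ stays bounded. Thus $I\to0$. Since $\langle\xi\rangle=0$ and $R\,\partial_1\nu=P-ky$, we also have $I=-kF\oint\xi y\,dl/R$. So $|I|\le k^2F\delta^2$, which tends to zero as $\sigma\to-\infty$.

Now use $\mathrm{div}(F\nabla\nu)=0$ and $\nabla\nu=\nabla\xi+\bar\nu'\nabla\sigma$. By (6.3), $F\oint\partial_1\xi\,dl=L-\bar\nu'J=-JE$. Therefore
$$I'=F\oint|\nabla\xi|^2\frac RP\,dl-\bar\nu'JE\ \ge\ J\Big(k^2\Big\langle\frac{w^2}{P^2}\Big\rangle-|\bar\nu'|\,|E|\Big).\tag{6.9}$$

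The term $E$ is quadratic in $w$. To see this, let $T=\oint|w|\,dl/R$. Then $\mathrm{osc}\,\nu\le kT$, while (5.5) and (6.5) give $\mathrm{osc}\,P^{-2}\lesssim T/P_-^2$. The Cauchy-Schwarz inequality and (6.5) give $T^2\lesssim\delta^2\langle w^2\rangle$. Because $\langle\xi\rangle=0$,
$$|E|\le k(k-1)\,\mathrm{osc}\,\nu\ \mathrm{osc}\,P^{-2}\lesssim\delta^2\Big\langle\frac{w^2}{P^2}\Big\rangle .$$
In particular $|\bar\nu'|\lesssim1$, and (6.9) becomes
$$I'\ge(k^2-CL^2)\,J\,\langle w^2/P^2\rangle .$$
For small $L$ the coefficient is positive. As $I$ vanishes at both ends, $w\equiv0$.

Consequently $R$, $N$ and, by (5.5), $P$ depend only on $\sigma$. So does $y$. By (5.7), the metric then has the form $g_Q=(R/P)^2d\sigma^2+\ell(\sigma)^2dz^2$.

The $zz$ Einstein equation says that the flux $F\oint\partial_1\log\ell\,dl$ is constant. We have $|R\,\partial_1\log\ell|=|R^2\sigma_{22}|/P\lesssim1$, so this flux is $O(F\delta)$. It tends to zero as $\sigma\to-\infty$, and hence $\ell$ is constant. The solution is the product of a circle and a spherically symmetric vacuum solution. By Birkhoff's theorem, it is the uniform string.

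Undoing the choice of units (5.10), every other symmetric solution satisfies
$$c_t\lesssim L^{k-1}.\tag{6.10}$$
Since $c_z\ge0$, (2.3) and (2.6) bound $\mu$ and $\epsilon$ above by multiples of $c_t/L^{k-1}$. This gives our central result:

- *The Uniqueness Theorem.* For each $d\ge4$ there are finite constants $\mu_*(d)$ and $\epsilon_*(d)$ with the following properties. A symmetric Kaluza-Klein black hole with $\mu>\mu_*$ is the uniform black string. A symmetric near-extremal brane on a circle with $\epsilon>\epsilon_*$ is in the uniform phase.

## 7 Upper bound on the temperature

For the canonical ensemble we need a bound on $\hat{\mathfrak t}$ as well. Consider a symmetric solution whose horizon components share one surface gravity $\kappa$. Let $R_H$ be the maximum of $R$ on the horizon.

#### Horizon radius and surface gravity

From (5.6) and $\nu'=1-ky/P$,
$$\frac{\big(N(P+3)\big)'}N=3+y-\frac{3ky}P+\frac{k(k-1)+k(k+1)(w^2-y^2)}{2P}\ge2-\frac{4k}P .$$
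So $N(P+3)$ is non-decreasing along the flow while $P\ge2k$. Since $P\to k$ at infinity, a flow line starting with $P>2k$ reaches a point where $P=2k$. As $N<1$, it follows that $N(P+3)\le2k+3$ everywhere. At the horizon $NP\to\kappa R$, so
$$\kappa R_H\le2k+3 .\tag{7.1}$$

#### Horizon radius and mass

The $\tau\tau$ component of $\mathrm{Hess}_{g_E}\nu$ in an orthonormal frame is $|\nabla\nu|^2$. The Bochner formula therefore gives $\Delta|\nabla\nu|^2\ge2|\nabla\nu|^4$, which leads to a gradient estimate of the kind proved by Anderson [19].

For $b>R_H$, the function $B=3/(R-b)^2$ satisfies $\Delta B\le2B^2$ on $\{R>b\}$, by (5.3) and (5.4). Thus $|\nabla\nu|^2-B$ has no positive maximum there. It tends to $-\infty$ at $R=b$ and to zero at infinity. Letting $b\to R_H$ gives
$$|\nabla\nu|\le\frac{\sqrt3}{R-R_H}\qquad\text{for }R>R_H .$$

The flux of $F\nabla\nu$ through a regular level set $R=b>R_H$ therefore obeys
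$$\tfrac12(k-1)c_tL\le\frac{\sqrt3}{b-R_H}\int_{R=b}F\,dl .$$
Multiply by $(b-R_H)/b^2$ and integrate over $R_H<b<2R_H$. The coarea formula, (5.4) and (5.9) give
$$\tfrac12(k-1)\big(\log2-\tfrac12\big)c_t\le\frac{\sqrt3}{k-1}(2R_H)^{k-1}.$$
Since $2\sqrt3/(\log2-\frac12)<18$, combining this with (7.1) yields
$$\kappa^{k-1}c_t\le\frac{18\,(4k+6)^{k-1}}{(k-1)^2}.\tag{7.2}$$

By (2.6), $\hat{\mathfrak t}^2$ is a constant times $(\kappa^{k-1}c_t)^{2/(k-1)}(c_t/L^{k-1})^{(k-3)/(k-1)}$. For $k\ge3$, (7.2) and (6.10) bound this for every solution other than the uniform one. For $k=3$ we have simply $\hat{\mathfrak t}^2=\kappa^2c_t\le1458$. We conclude:

- *The Temperature Bound.* For each $d\ge5$ there is a finite $\hat{\mathfrak t}_*(d)$ such that every symmetric near-extremal phase with a single temperature, other than the uniform phase, has $\hat{\mathfrak t}\le\hat{\mathfrak t}_*$. For $d=5$ one may take $\hat{\mathfrak t}_*=39$.

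The restriction on $d$ is necessary. For $d=4$, the $m$-th copy of a solution has $\sqrt m$ times its temperature [1].

## 8 Consequences for the dual theories

We use the dictionary of [1]. The group $SO(d-1)$ is the R-symmetry of the dual theory, so symmetric solutions are the phases that preserve it. All statements concern regular static solutions of classical supergravity with a single temperature.

#### Comparison of entropies

Along any branch, the rescaled entropy obeys $d\log\hat{\mathfrak s}/d\log\epsilon=d/(2(d-2-r))$ [1]. Let $\hat{\mathfrak s}_u(\epsilon)$ be the entropy of the uniform phase. By (4.2), the ratio $\hat{\mathfrak s}/\hat{\mathfrak s}_u$ strictly decreases with $\epsilon$ along every other bubble-free branch. Between two turning points of the energy, such a branch can therefore exchange dominance with the uniform phase at most once.

#### $(2,0)$ Little String Theory

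For M5-branes on a circle, $d=5$ and $\hat{\mathfrak t}=\hat T/\hat T_{\rm hg}$, where $\hat T_{\rm hg}$ is the Hagedorn temperature. The rescaled free energy is $\hat{\mathfrak f}=(2r-1)\epsilon/5$, which vanishes in the uniform phase. In [1] it was found to be negative at low temperature on the localized branch, and along the numerically known non-uniform branch. Our results give the following:

- Every bubble-free phase other than the uniform one has strictly negative free energy.
- Above the energy $\epsilon_*(5)$, the only symmetric phase is the one with the Hagedorn law $\hat{\mathfrak s}=\epsilon$.
- No symmetric phase exists above $39\,\hat T_{\rm hg}$. In particular, the phase found in [1] above $\hat T_{\rm hg}$ has no symmetric continuation to arbitrarily high temperature or energy, even through changes of topology.

#### Supersymmetric Yang-Mills theories

Consider $(p+1)$-dimensional SYM theory on a circle of length $\hat L$, with $1\le p\le4$ and 't Hooft coupling $\lambda$. It is dual to D$(p-1)$-branes on a circle, with $d=10-p$. For
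$$\hat T>\frac{\hat{\mathfrak t}_*(10-p)}{\hat L}\sqrt{\frac{2\pi}{\lambda\hat L^{3-p}}}\,,$$
the uniform phase is the only solution in our class that preserves the R-symmetry. There is not even a metastable or unstable competitor. The same holds for $(2+1)$-dimensional SYM theory on $\mathbb R^2$, dual to M2-branes on a circle, when $\hat{\mathfrak t}>\hat{\mathfrak t}_*(8)$.

## 9 Discussion and conclusions

We end with the limitations of these results and the problems they leave open.

*Size of the constants:* The proof in Section 6 uses no compactness argument, so $\mu_*$ and $\epsilon_*$ could be extracted from it. We have not done so, and the values would be far from optimal. Likewise, $39\,\hat T_{\rm hg}$ is much larger than the temperature $1.13\,\hat T_{\rm hg}$ reached by the non-uniform branch in [1]. It would be interesting to know whether the known branches attain the optimal values.

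*Bubbles:* Some hypothesis excluding bubbles is needed in both main bounds. Bubble-black hole sequences have $n>1/(d-2)$ [20]. A bubble can also hold two arbitrarily large black holes in static equilibrium [21]. In our proof of uniqueness, the absence of bubbles enters through (5.8).

*Removing the symmetry:* Sections 3 and 4 do not use $SO(d-1)$ symmetry, but Sections 5–7 rely on it. Uniqueness at large mass among all bubble-free solutions remains open.

*Several chemical potentials:* Branes whose horizon components have different potentials are not in chemical equilibrium. They lie outside the image of the map, and our results do not constrain them.

## Appendix A: The harmonic one-form

#### Existence

For later use, we allow finitely many ends of the type (2.2). Let $\theta$ be a closed form that equals $dz$ or $0$ on each end. By adding an exact form, we may take it near the horizon to be pulled back from the horizon. It is then smooth for $g_E$.

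By (2.2), $\mathrm{div}_{g_E}\theta=O(|x|^{-k-1})$. Since $k\ge2$, the product $|x|\,\mathrm{div}_{g_E}\theta$ is square integrable. Apply the Hardy inequality on the ends and the Poincaré inequality on the compact part. They show that $\varphi\mapsto\int N\varphi\,\mathrm{div}_{g_E}\theta$ is bounded in the norm $(\int N|d\varphi|^2)^{1/2}$ on compactly supported functions.

The Riesz theorem then gives $v$ with $\Delta v=-\mathrm{div}_{g_E}\theta$, such that $dv$ and $v/|x|$ are square integrable on the ends. Elliptic regularity for $g_E$ makes $v$ smooth, including at the horizon. Interior estimates on balls of fixed size give $|dv|\to0$ at infinity. The required form is $\omega=\theta+dv$.

#### The case of equality

Suppose first that $\theta$ vanishes on all ends. Then $|\omega|\to0$, and the Bochner formula gives $\omega=0$. Hence $\theta=-dv$, with $v=0$ on the ends. This has two consequences.

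- A closed form with zero period around the asymptotic circle is exact. So a bubble-free $\Sigma$ has first Betti number one.
- Every connected finite cover of $\Sigma$ has one end. Otherwise take $\theta=d\chi$, with $\chi=1$ on one end and $\chi=0$ on the others. Then $\chi+v$ would be constant, which is impossible.

Now let $\omega$ be the form of Section 4, and suppose it is parallel. By the first point, its periods form a group $(L/m)\mathbb Z$. The cover on which they lie in $L\mathbb Z$ is connected and has $m$ ends, so $m=1$. Thus $\omega=du$ for a fibration $u:\Sigma\to\mathbb R/L\mathbb Z$ with connected fibre $\Sigma'$.

The $\tau\tau$ component of $\nabla\omega=0$ says that $N$ is constant along the flow of $\omega$. The spatial components give $\omega=dz+O(|x|^{1-k})$. So $\Sigma'$ is an asymptotically flat static vacuum solution with one end and a non-degenerate horizon.

By the static uniqueness theorem [22, 23], any such solution is Schwarzschild-Tangherlini. (In the symmetric case, Birkhoff's theorem suffices.) The monodromy of the fibration is then a rotation. It moves distant points by $o(1)$, because $|dv|\to0$, so it is the identity. The solution is the uniform string.

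## References

1. T. Harmark and N. A. Obers, *New phases of near-extremal branes on a circle*, hep-th/0407094.
2. T. Harmark and N. A. Obers, *Black holes on cylinders*, hep-th/0204047.
3. P. Bostock and S. F. Ross, *Smeared branes and the Gubser-Mitra conjecture*, hep-th/0405026.
4. O. Aharony, J. Marsano, S. Minwalla and T. Wiseman, *Black hole-black string phase transitions in thermal 1+1 dimensional supersymmetric Yang-Mills theory on a circle*, hep-th/0406210.
5. Y.-Z. Chu, W. D. Goldberger and I. Z. Rothstein, *Asymptotics of d-dimensional Kaluza-Klein black holes: beyond the Newtonian approximation*, hep-th/0602016.
6. H. Kudoh and T. Wiseman, *Connecting black holes and black strings*, hep-th/0409111.
7. M. Kalisch, S. Möckel and M. Ammon, *Critical behavior of the black hole/black string transition*, arXiv:1706.02323.
8. Ó. J. C. Dias, J. E. Santos and B. Way, *Localised and nonuniform thermal states of super-Yang-Mills on a circle*, arXiv:1702.07718.
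9. R. Emparan, R. Luna, M. Martínez, R. Suzuki and K. Tanabe, *Phases and stability of non-uniform black strings*, arXiv:1802.08191.
10. B. Kol, E. Sorkin and T. Piran, *Caged black holes: black holes in compactified spacetimes I – theory*, hep-th/0309190.
11. E. Albertini, D. Platt and T. Wiseman, *Towards a uniqueness theorem for static black holes in Kaluza-Klein theory with small circle size*, JHEP 06 (2025) 226, arXiv:2410.20967.
12. E. Albertini and D. Platt, *Local uniqueness of the black string with small circle size*, arXiv:2505.04573.
13. T. Harmark and N. A. Obers, *New phase diagram for black holes and strings on cylinders*, hep-th/0309116.
14. P. Breitenlohner, D. Maison and G. W. Gibbons, *4-dimensional black holes from Kaluza-Klein theories*, Commun. Math. Phys. 120 (1988) 295.
15. R. Bartnik, *The mass of an asymptotically flat manifold*, Comm. Pure Appl. Math. 39 (1986) 661.
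16. V. Minerbe, *A mass for ALF manifolds*, arXiv:0803.2873.
17. N. Ó Murchadha and H. Shanahan, *There is no $R^3\times S^1$ vacuum gravitational instanton*, gr-qc/9208007.
18. J. Case, Y.-J. Shu and G. Wei, *Rigidity of quasi-Einstein metrics*, arXiv:0805.3132.
19. M. T. Anderson, *On the structure of solutions to the static vacuum Einstein equations*, Ann. Henri Poincaré 1 (2000) 995.
20. H. Elvang, T. Harmark and N. A. Obers, *Sequences of bubbles and holes: new phases of Kaluza-Klein black holes*, hep-th/0407050.
21. H. Elvang and G. T. Horowitz, *When black holes meet Kaluza-Klein bubbles*, hep-th/0210303.
22. G. L. Bunting and A. K. M. Masood-ul-Alam, *Nonexistence of multiple black holes in asymptotically Euclidean static vacuum space-time*, Gen. Rel. Grav. 19 (1987) 147.
23. G. W. Gibbons, D. Ida and T. Shiromizu, *Uniqueness and non-uniqueness of static vacuum black holes in higher dimensions*, gr-qc/0203004.
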